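# Almost every finite topology is determined by its quasi-symmetric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that almost every finite topological space is determined, among all finite spaces, by its image under the morphism $\lambda$ from the Hopf algebra of finite topologies to $\mathbf{QSym}$. A fixed number of variables suffices, whatever the size of the space. In particular, almost every poset is determined by its $P$-partition generating function. The same method shows that almost every graph is determined by the partition function of the general spin model with a fixed number of states.

## 1. Introduction

Finite topological spaces span a commutative Hopf algebra $\mathcal H$, introduced by Foissy, Malvenuto and Patras [FMP]. Fauvet, Foissy and Manchon [FFM] gave it a second coproduct, and proved that summing over linear extensions yields a morphism $\lambda:\mathcal H\to\mathbf{QSym}$ compatible with both coproducts. On $T_0$ spaces, that is on posets, $\lambda$ is the generating function of strict $P$-partitions of Stanley [St] and Gessel [Ge]. The article [FFM] closes by asking what these structures can say about the spaces themselves. Here we take up a basic form of this question: how much of a space does $\lambda$ retain?

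As a linear map, $\lambda$ is very far from injective. There are $2^{n^2/4+o(n^2)}$ spaces with $n$ points, whereas $\mathbf{QSym}$ has dimension $2^{n-1}$ in degree $n$. The linear relations between posets were described by Féray [Fe], and McNamara and Ward [MW] found two posets on seven points with the same image. On the positive side, $\lambda$ separates rooted trees [HT], posets of width two [LW1] and series-parallel posets [LW2]; see [ADM] for a survey. These classes contain a vanishing proportion of all posets.

In the present text we prove that almost every finite space is determined by $\lambda$ among all finite spaces, and that the first $10^5$ variables already suffice (Theorem 10). This is an analogue for finite spaces of the conjectures of Bollobás, Pebody and Riordan [BPR], according to which almost every graph is determined by its chromatic or Tutte polynomial. We also obtain a result of this kind for graphs (Theorem 12).

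The proof starts from increasing chains of small sets of minimal points. For each chain, $\lambda$ records how many points lie above its successive sets. Statistics of this kind define Derksen's invariant of polymatroids [De], and they occur in [LW2]. They come as one unlabelled multiset, and the difficulty is to tell which entries concern the same point. We show that, in a typical space, every small set begins a chain of bounded length whose statistics resemble those of no other chain. These isolated chains can be matched coherently with those of any space having the same invariant. The use of unusually large degrees as labels goes back to Babai, Erdős and Selkow [BES].

Let us fix the notation. A topology $\mathcal T$ on a finite set $X$ is identified with its quasi-order. We write $u\sim v$ when $u\le v\le u$, and $u<v$ when $u\le v$ and $u\not\sim v$. A map $f:X\to[k]=\{1,\dots,k\}$ is a *linear extension* if $u<v$ implies $f(u)<f(v)$ and $u\sim v$ implies $f(u)=f(v)$. The restriction of $\lambda(\mathcal T)$ to $k$ variables is
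$$\lambda_k(\mathcal T)=\sum_f\ \prod_{v\in X}x_{f(v)},$$
the sum being over linear extensions with values in $[k]$. It determines $\lambda_{k'}(\mathcal T)$ for $k'\le k$. We say that $\mathcal T$ is *determined by $\lambda_k$* if every finite topology $\mathcal T'$ with $\lambda_k(\mathcal T')=\lambda_k(\mathcal T)$ is homeomorphic to $\mathcal T$. We abbreviate $U\cup\{w\}$ and $U\setminus\{u\}$ to $U+w$ and $U-u$.

## 2. Three-layer posets and flags

**Definition 1.** A *three-layer poset* is a poset partitioned into nonempty antichains $A,M,B$ such that every point lies on a chain $a<m<b$ with $a\in A$, $m\in M$, $b\in B$, and every strict relation goes from an earlier layer to a later one.

**Lemma 1.** *Let $P$ be a three-layer poset and $\mathcal T$ a finite topology with $\lambda_4(\mathcal T)=\lambda_4(P)$. Then $\mathcal T$ is a three-layer poset with the same layer sizes.*

*Proof.* We have $\lambda_3(\mathcal T)=x_1^{|A|}x_2^{|M|}x_3^{|B|}$. So $\mathcal T$ has exactly one linear extension with values in $[3]$; let $A',M',B'$ be its fibres. Let $h^-(v)$, resp. $h^+(v)$, be the largest number of terms of a strict chain ending, resp. starting, at $v$. Both $h^-$ and $4-h^+$ are linear extensions with values in $[3]$, so they coincide. Hence every point lies on a strict chain with three terms.

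A linear extension with values in $[4]$ therefore sends $A',M',B'$ into $\{1,2\},\{2,3\},\{3,4\}$ respectively. The coefficients in $\lambda_4(\mathcal T)$ of
$$x_1^{|A|-1}x_2x_3^{|M|}x_4^{|B|},\qquad x_1^{|A|}x_2x_3^{|M|-1}x_4^{|B|},\qquad x_1^{|A|}x_2^{|M|}x_3x_4^{|B|-1}$$
thus count the one-point equivalence classes in $A'$, $M'$ and $B'$. Comparison with $P$ shows that every class has one point. ∎

**Definition 2.** Let $\mu$ be an integer-valued function on the subsets of a finite set $A$; we write $\mu(v)$ for $\mu(\{v\})$. For $j\ge1$ and $l\ge0$, a *flag of type $(j,l)$* is a chain $C=(U_0\subset\dots\subset U_l)$ of subsets of $A$ with $|U_i|=j+i$. Its *signature* is
$$\sigma(C)=(\mu(U_0),\dots,\mu(U_l)).$$

A flag of type $(1,p-1)$ is the same as a sequence of $p$ distinct elements of $A$.

In a three-layer poset, for $U\subset A$, let $M_U$ be the set of points of $M$ lying above no element of $U$, and put $\mu(U)=|M_U|$. For $T\subset M$, let $\beta(T)$ be the number of points of $B$ lying above all elements of $T$. We set
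$$\Phi^0_{j,l}=\sum_C\prod_{i=0}^l z_i^{\mu(U_i)},\qquad 
\Phi^d_{j,l}=\sum_C\ \sum_{T\subset M,\ |T|=d}\beta(T)\prod_{i=0}^l z_i^{|M_{U_i}\setminus T|}\quad(d\ge1),$$
where $C$ runs over the flags of type $(j,l)$.

**Example.** The polynomial $\Phi^0_{1,0}$ records the multiset of the numbers of points of $M$ above each $a\in A$. In general, $\Phi^0_{j,l}$ records the multiset of signatures of type $(j,l)$.

**Proposition 2.** *Let $P,P'$ be three-layer posets with $\lambda_{3L+4}(P)=\lambda_{3L+4}(P')$. Suppose that in $P$*
$$\mu(U)-\mu(U+v)\ge9\qquad\text{whenever }|U|<L\text{ and }v\in A\setminus U.\tag{1}$$
*Then $P$ and $P'$ have the same polynomials $\Phi^d_{j,l}$ for $j+l\le L$ and $0\le d\le7$.*

*Proof.* The layer sizes agree by Lemma 1. Put $p=j+l$.

*First step.* Given a sequence $(v_1,\dots,v_p)$ of distinct elements of $A$ and a point $m\in M$, let $c(m)$ be the least $i$ with $v_i<m$, or $p+1$ if there is none. Summing over all such sequences, put
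$$F^0=\sum\prod_{m\in M}X_{c(m)},\qquad F^d=\sum\ \sum_{|T|=d}\beta(T)\prod_{m\in M\setminus T}X_{c(m)}\quad (d\ge1).$$
The substitution $X_1=\dots=X_j=1$ and $X_{j+i+1}=z_0\cdots z_i$ for $0\le i\le l$ turns $F^d$ into $j!\,\Phi^d_{j,l}$. So it is enough to compare the $F^d$.

*Second step.* We compute $\lambda_k$ for $k=3p+4$ and any three-layer poset. Put $s_i=x_{i+1}+\dots+x_{k-1}$, so that $s_{k-1}=0$, and use $x_1,s_1,\dots,s_{k-2},x_k$ as independent variables. Fix a linear extension $f$ of the subposet $A\cup B$. Summing over its extensions to $M$ gives
$$\prod_{v\in A\cup B}x_{f(v)}\prod_{m\in M}\bigl(s_{f^-(m)}-s_{f^+(m)-1}\bigr),\tag{2}$$
where $f^-(m)$ is the largest value of $f$ below $m$, and $f^+(m)$ is the smallest value above $m$.

Call a point of $A\cup B$ *movable* if its value $i$ satisfies $2\le i\le k-1$. Its own factor in (2) is $s_{i-1}-s_i$. In the product over $M$, it can contribute only $s_i$ if it lies in $A$, and only $s_{i-1}$ if it lies in $B$. The other points contribute only $x_1$, $x_k$ and $s_1$.

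Let $y=s_{3p+2}$. Put $e=0$ if $d=0$, and $e=1$ otherwise. Consider a monomial
$$x_1^{|A|-p}\,x_k^{|B|-e}\,s_1^{\alpha_0}\,y^{e(d+1)}\prod_{q=1}^p s_{3q-1}s_{3q}^{\alpha_q},\qquad \alpha_1,\dots,\alpha_p\ge2.\tag{3}$$
If it occurs in (2), there are $p$ movable points in $A$ and $e$ in $B$. The monomial involves $p+e$ groups of variables: the pairs $\{s_{3q-1},s_{3q}\}$, and $\{y\}$ if $e=1$. A movable point contributes to at most one group, so each group comes from exactly one point.

The point supplying $\{s_{3q-1},s_{3q}\}$ has value $3q$, and it lies in $A$ because $\alpha_q\ge2$. If $e=1$, the remaining point $b$ lies in $B$, and it has value $k-1$ because $d+1\ge2$. Conversely, each of these placements is a linear extension of $A\cup B$.

For such a placement, let $v_i$ be the point of value $3(p+1-i)$. Put $X_i=s_{3(p+1-i)}$ for $i\le p$, and $X_{p+1}=s_1$. The factor of $m$ in (2) is $X_{c(m)}-y$ if $e=1$ and $m<b$, and is $X_{c(m)}$ otherwise. Hence the coefficient of (3) in $\lambda_k$ is $(-1)^d$ times the coefficient of $X_{p+1}^{\alpha_0}X_p^{\alpha_1}\cdots X_1^{\alpha_p}$ in $F^d$.

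*Last step.* It follows that $F^d(P)$ and $F^d(P')$ agree on all monomials in which $X_1,\dots,X_p$ have exponents at least $2$. By (1), these exponents are at least $9$ throughout $F^0(P)$. Since $F^0(P')$ has nonnegative coefficients with the same sum, $F^0(P')=F^0(P)$. For $d\le7$, these exponents are then at least $2$ throughout both $F^d(P)$ and $F^d(P')$, so these polynomials are equal. ∎

## 3. Isolated flags

In this section and the next, $J\ge2$ is a fixed integer and $L=242J$.

**Definition 3.** Two integers are *close* if they differ by at most $7$. Two signatures are close if they are close in each coordinate. A *rival* of a flag is another flag of the same type with a close signature. A flag without rivals is *isolated*.

Let $U\subset A$ be nonempty, and let $D$ be a set of integers. A *$D$-address* of $U$ is an isolated flag of type $(|U|,10|U|)$ which starts at $U$, and all of whose added elements $w$ satisfy $\mu(w)\notin D$.

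We call $\mu$ *$J$-addressable* if the following two conditions hold.

- **(A1)** Every $U$ with $1\le|U|\le22J$ has a $D$-address for every $D$ with $|D|\le J$.
- **(A2)** For distinct $v_1,v_2\in A$, there is $w\in A$ with $\mu(w)\notin\{\mu(v_1),\mu(v_2)\}$ and $\mu(\{v_1,w\})\ne\mu(\{v_2,w\})$.

Suppose that $(A,\mu)$ and $(A',\mu')$ have the same multisets of signatures for all types $(j,l)$ with $j+l\le L$. In particular $|A|=|A'|$. An isolated flag $C$ in $A$ of such a type then has a *counterpart* $C'$, the unique flag in $A'$ with the same type and signature. The counterpart is also isolated.

**Proposition 3.** *In this situation, suppose that $\mu$ is $J$-addressable. Then there is a bijection $\varphi:A\to A'$ such that every $U$ with $1\le|U|\le J$ has an address whose counterpart starts at $\varphi(U)$. In particular, $\mu'(\varphi(U))=\mu(U)$ for these $U$.*

*Proof.* *First step.* Let $E$ be an address of a set $W$ with $|W|\le22J$, and let $W'$ be the first set of $E'$. The last set of $E$ has $11|W|\le L$ elements. The sequences of that length whose signature ends with $\sigma(E)$ are exactly the orderings of $W$ continued along $E$. The same holds for $W'$ and $E'$. So the orderings of $W$ and those of $W'$ have the same multiset of signatures. This has two consequences.

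(i) The multisets $\{\mu(v):v\in W\}$ and $\{\mu'(v):v\in W'\}$ are equal, as one sees from the first coordinate.

(ii) If an isolated flag $C$ is contained in $W$, then $C'$ is contained in $W'$. Indeed, extend $C$ to an ordering of $W$. An ordering of $W'$ with the same signature contains a flag with the type and signature of $C$, and this flag must be $C'$.

*Second step.* Put $D(U)=\{\mu(v):v\in U\}$. Let $\emptyset\ne U_1\subset U_2$ with $|U_2|\le J$. For $i=1,2$, let $C_i$ be a $D(U_2)$-address of $U_i$, and let $U_i'$ be the first set of $C_i'$. We claim that $U_1'\subset U_2'$.

Let $W$ be the union of the last sets of $C_1$ and $C_2$. Then $|W|\le22J$, so $W$ has an address, and we obtain $W'$ as in the first step. By the choice of the $C_i$,
$$U_2=\{v\in W:\mu(v)\in D(U_2)\}.$$
By (i), the set $V'=\{v\in W':\mu'(v)\in D(U_2)\}$ has $|U_2|$ elements. By (ii), and by (i) applied to $C_1$ and $C_2$, it contains both $U_1'$ and $U_2'$. As $|U_2'|=|U_2|$, we get $U_1'\subset V'=U_2'$.

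*Last step.* Taking $U_1=U_2=U$, we see that all $D(U)$-addresses of $U$ give the same set $U'$. A $D(U_2)$-address of $U_1$ is also a $D(U_1)$-address, so the map $U\mapsto U'$ preserves inclusion. Define $\varphi$ by $\{v\}'=\{\varphi(v)\}$. Then $\varphi(U)\subset U'$ and $\mu'(U')=\mu(U)$.

Suppose that $\varphi(v_1)=\varphi(v_2)$ with $v_1\ne v_2$, and choose $w$ as in (A2). Since $\mu(w)\neq\mu(v_i)$, we have $\varphi(w)\ne\varphi(v_i)$. Hence $\{v_i,w\}'=\{\varphi(v_i),\varphi(w)\}$, which does not depend on $i$. This gives $\mu(\{v_1,w\})=\mu(\{v_2,w\})$, a contradiction. So $\varphi$ is a bijection, and $U'=\varphi(U)$. ∎

The tolerance $7$ in Definition 3 serves to reach the third layer.

**Lemma 4.** *In a three-layer poset, let $C$ be an isolated flag of type $(j,l)$ starting at $U$. For $1\le d\le7$, the number*
$$\sum_{T\subset M_U,\ |T|=d}\beta(T)$$
*is determined by $\Phi^d_{j,l}$ and $\sigma(C)$.*

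*Proof.* Write $\sigma(C)=(\sigma_0,\dots,\sigma_l)$. The terms of $\Phi^d_{j,l}$ coming from $C$ have exponents in the box $\prod_i[\sigma_i-d,\sigma_i]$. Any other flag contributing to this box would be a rival of $C$. The required number is therefore the sum of the coefficients in the box for which $z_0$ has exponent $\sigma_0-d$. ∎

## 4. Addresses in a random graph

Consider a uniformly random graph on $n$ vertices. Let $A$ and $M$ be two sets of at least $n/5$ vertices, either disjoint or equal. For $v\in A$, let $Y_v$ be the set of elements of $M-v$ not adjacent to $v$. Put
$$M_U=\bigcap_{v\in U}Y_v,\qquad M_\emptyset=M,\qquad\mu(U)=|M_U|.$$
Throughout, $n$ is large and implied constants depend only on $J$. An event is *negligible* if its probability is at most $n^{O(1)}\exp(-n^{1/100})$. We shall freely take unions of $n^{O(1)}$ such events.

**Proposition 5.** *Outside a negligible event, $\mu$ is $J$-addressable and satisfies (1).*

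### 4.1. Rare extensions

Call $R\subset A$ *regular* if each of the $2^{|R|}$ cells cut out of $M\setminus R$ by the sets $Y_v$, $v\in R$, has at least $2^{-|R|-1}|M|$ elements. By Hoeffding's inequality, outside a negligible event all sets of size at most $2L$ are regular. This already gives (1).

We shall use the following observation.

$(\ast)$ Let $R,S\subset A$ be disjoint. Condition on the status of all pairs which meet $R$ or lie inside $S$. Then the sets $Y_w\setminus(R\cup S)$, $w\in S$, are independent uniform subsets of $M\setminus(R\cup S)$, and the rest of each $Y_w$ is known.

Put $\pi(p,q)=2^{-p}\binom pq$ and $\rho=n^{-5/4}$. Recall that $\pi(p,q)=O(p^{-1/2})$. For $p\le n$ with $p=\Omega(n)$, let $q_0(p)$ be the least integer $q\ge p/2$ such that $\pi(p,q)\le\rho$. We have $\pi(p,q_0(p)-1)>\rho$, and Hoeffding's inequality gives $q_0(p)-p/2=O(\sqrt{n\log n})$. In this range the ratios
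$$\frac{\pi(p,q+1)}{\pi(p,q)}=\frac{p-q}{q+1},\qquad\frac{\pi(p+1,q)}{\pi(p,q)}=\frac{p+1}{2(p+1-q)}$$
are both $1+O(\sqrt{\log n/n})$. Consequently
$$\pi(\tilde p,\tilde q)=(1+o(1))\rho\qquad\text{if }\ |\tilde p-p|\le2n^{0.4}\ \text{ and }\ |\tilde q-q_0(p)|\le2n^{0.4}.\tag{4}$$

Let $U$ be regular, with $1\le|U|<L$. Let $I(U)$ be the set of integers between $q_0(\mu(U))$ and $q_0(\mu(U))+n^{0.4}$. We call $w\in A\setminus U$ *rare* for $U$ if $\mu(U+w)\in I(U)$.

**Lemma 6.** *Outside a negligible event, the following holds for all $U$ with $1\le|U|<L$ and all $D$ with $|D|\le J$. There are at least $n^{0.14}$ elements $w$, rare for $U$, such that $\mu(w)\notin D$ and no two of the numbers $\mu(U+w-u)$, $u\in U+w$, are close.*

*Proof.* We may assume $D\subset\{0,\dots,n\}$, so it is enough to treat one pair $(U,D)$. Condition on the pairs meeting $U$, with $U$ regular. Each cell has at least $\delta n$ elements, where $\delta=2^{-L}/5$. Choose $S\subset A\setminus(U\cup M_U)$ of size $\lfloor\delta n/2\rfloor$; when $A=M$, it can be taken inside a cell other than $M_U$. Now apply $(\ast)$ with $R=U$. Every cell retains at least $\delta n/2$ elements outside $S$.

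For $w\in S$, the variable $\mu(U+w)$ is binomial with $\mu(U)$ trials. By (4), $w$ is rare with probability $(1+o(1))n^{-0.85}$. Condition further on $Y_w\cap M_U$. For $u\in U$ we have
$$\mu(U+w-u)=\mu(U+w)+|Y_w\cap(M_{U-u}\setminus M_U)|.$$
The sets $M_{U-u}\setminus M_U$ are disjoint, and each contains a cell. So these numbers are independent, and each is a constant plus a binomial variable with $\Omega(n)$ trials. The number $\mu(w)$ also has this form, while $u=w$ gives the constant $\mu(U)$. The remaining requirements therefore fail with conditional probability $O(n^{-1/2})$.

The number of suitable $w\in S$ is thus a sum of independent indicators with mean $\Omega(n^{0.15})$. Chernoff's inequality concludes the proof. ∎

### 4.2. Collisions

Let $U$ and $\tilde U$ have the same cardinality, between $1$ and $L-1$, and suppose that $\mu(U)$ and $\mu(\tilde U)$ are close. We allow $\tilde U=U$. A *collision* for $(U,\tilde U)$ is a pair $(w,\tilde w)$ such that:

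- $w$ is rare for $U$, and $\tilde w\in A\setminus\tilde U$;
- $(\tilde U,\tilde w)\ne(U,w)$;
- $\mu(\tilde U+\tilde w)$ is close to $\mu(U+w)$.

**Lemma 7.** *Outside a negligible event, every such $(U,\tilde U)$ has $O(n^{0.02})$ collisions.*

*Proof.* Fix $(U,\tilde U)$, and put $R=U\cup\tilde U$ and $K=\lceil n^{0.01}\rceil$. Condition on the pairs meeting $R$, with $R$ regular and with $\mu(U),\mu(\tilde U)$ close.

Apply $(\ast)$ to any fixed $S\subset A\setminus R$ with $|S|\le2K$. For $w\in S$, each of $\mu(U+w)$ and $\mu(\tilde U+w)$ is a constant of size $O(K)$ plus a binomial variable with $\mu(U)+O(K)$ trials. By (4), each is close to a given $q\in I(U)$ with probability $O(\rho)$. Different elements of $S$ behave independently. We use these facts in two union bounds over $S$.

First, fix $q\in I(U)$. The probability that $K$ elements $w\in A\setminus R$ have $\mu(\tilde U+w)$ close to $q$ is at most $(O(n\rho))^K$, which is negligible. The same holds with $U$ in place of $\tilde U$. Since $|R|=O(1)$, we may therefore assume that each element of $A$ occurs in $O(K)$ collisions.

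Second, consider pairs with entries outside $R$. If $w\ne\tilde w$, the pair $(w,\tilde w)$ is a collision with probability $O(n^{0.4}\rho^2)$. A pair $(w,w)$ can be a collision only if $\tilde U\ne U$. In that case $M_{\tilde U}\setminus M_U$ contains a cell, and conditioning on $Y_w\cap M_U$ gives the bound $O(n^{0.4}\rho\, n^{-1/2})$. The sum of these bounds over all pairs is
$$O(n^{2.4}\rho^2)+O(n^{0.9}\rho)=O(n^{-0.1}).$$
Hence the probability of $K$ pairwise disjoint collisions outside $R$ is at most $(O(n^{-0.1}))^K$, which is negligible.

Now take a maximal family of disjoint collisions outside $R$. Its entries, together with $R$, form a set of $O(K)$ elements meeting every collision. So there are $O(K^2)$ collisions. ∎

### 4.3. Proof of Proposition 5

Assume the conclusions of Lemmas 6 and 7. Condition (A2) follows from Lemma 6 with $U=\{v_1,v_2\}$ and $D=\{\mu(v_1),\mu(v_2)\}$.

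For (A1), let $|U_0|=j\le22J$ and $|D|\le J$. For $0\le i\le10j$ we construct flags $C_i=(U_0\subset\dots\subset U_i)$, adding only elements $w$ with $\mu(w)\notin D$, such that:

- $C_i$ has $N_i<n^{j-i/10}$ rivals;
- no rival of $C_i$ ends at $U_i$.

Both properties are clear for $i=0$. Suppose that $C_i$ is constructed, with $i<10j$, and put $U=U_i$; then $|U|<L$. From the elements $w$ given by Lemma 6, discard those occurring as the first entry of a collision for $(U,U)$. At least $n^{0.14}/2$ elements remain.

Extend $C_i$ by one of these elements $w$. A rival of the extended flag cannot extend $C_i$, since $w$ was not discarded. So it is a rival of $C_i$, ending at some $\tilde U\ne U$, extended by an element $\tilde w$. Moreover, $(w,\tilde w)$ is a collision for $(U,\tilde U)$. By Lemma 7, the number of rivals, summed over all remaining $w$, is $O(n^{0.02}N_i)$. Some $w$ therefore gives a flag $C_{i+1}$ with at most $n^{-1/10}N_i$ rivals.

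If one of these rivals ended at $U+w$, we would have $\tilde U=U+w-u$ for some $u\in U$. Then $\mu(U+w-u)$ would be close to $\mu(U)$, contrary to the choice of $w$. This completes the induction.

Finally $N_{10j}<1$, so $C_{10j}$ is a $D$-address of $U_0$. ∎

## 5. Reconstruction

### 5.1. Three layers

The following lemma uses the familiar device of a polynomial which is positive at only one point.

**Lemma 8.** *Let $\xi_1,\dots,\xi_N\in\{\pm1\}^r$ satisfy $|\langle\xi_i,\xi_j\rangle|\le\theta$ for $i\ne j$, where $2N\theta^6<r^5$. Let $\xi'_1,\dots,\xi'_N\in\{\pm1\}^r$. If $\sum_i g(\xi_i)=\sum_i g(\xi'_i)$ for every polynomial $g$ of degree at most $7$, then the $\xi'_i$ are a permutation of the $\xi_i$.*

*Proof.* Fix $i$ and take
$$g(x)=\langle\xi_i,x\rangle^6\bigl(\langle\xi_i,x\rangle-r+1\bigr).$$
Then $\sum_jg(\xi_j)\ge r^6-2rN\theta^6>0$. Since $g\le0$ at every sign vector other than $\xi_i$, some $\xi'_j$ equals $\xi_i$. As $\theta<r$, the vectors $\xi_i$ are distinct, so they account for all the $\xi'_j$. ∎

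**Theorem 9.** *Partition $[n]$ into sets $A,M,B$ of size at least $n/5$. Choose each relation $a<m$ and $m<b$ independently with probability $1/2$, and let $P$ be the poset they generate. Outside a negligible event, $P$ is a three-layer poset with layers $A,M,B$, and is determined by $\lambda_k$ for $k=10^5$.*

*Proof.* Take $J=126$. Then $L=30492$ and $3L+4\le k$.

For $T\subset M$, let $c_T\in\{0,1\}^A$ be the indicator vector of the points of $A$ lying below no element of $T$. For $m\in M$, put $\xi_m=2c_{\{m\}}-\mathbf 1$. For $b\in B$, let $\eta_b\in\{\pm1\}^M$ be equal to $1$ exactly at the points below $b$. By Proposition 5 and Hoeffding's inequality, the following hold outside a negligible event.

(a) $P$ is a three-layer poset, and for all $a\in A$ and $b\in B$ there is $m$ with $a<m<b$.

(b) $\mu$ is $J$-addressable and satisfies (1).

(c) The inner products $\langle\xi_m,\xi_{m'}\rangle$ for $m\ne m'$, and $\langle\eta_b,\eta_{b'}\rangle$ for $b\ne b'$, are at most $n^{0.6}$ in absolute value.

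(d) For $|T|\le7$, the vector $c_T$ has at least $2^{-8}|A|$ nonzero entries, and $|\langle c_T,\xi_m\rangle|\le n^{0.6}$ for $m\notin T$.

Assume (a)–(d), and let $P'$ be any finite topology with $\lambda_k(P')=\lambda_k(P)$. By Lemma 1, it is a three-layer poset whose layers $A',M',B'$ have the same sizes as those of $P$.

*The first layer.* By Propositions 2 and 3 and Lemma 4, we can identify $A'$ with $A$ in such a way that, for $1\le|U|\le126$ and $1\le d\le7$,
$$\mu'(U)=\mu(U),\qquad\sum_{T\subset M'_U,\ |T|=d}\beta'(T)=\sum_{T\subset M_U,\ |T|=d}\beta(T).\tag{5}$$

*The second layer.* We have
$$\mu(U)=\sum_{m\in M}\ \prod_{v\in U}\frac{1+\xi_m(v)}2 .$$
On sign vectors, the products with $|U|\le7$ span the polynomials of degree at most $7$. By (5) and $|M|=|M'|$, the vectors $\xi_m$ and their analogues for $P'$ satisfy the moment condition of Lemma 8. By (c) we may take $\theta=n^{0.6}$, since $2n^{4.6}<(n/5)^5$ for large $n$. So we can identify $M'$ with $M$ in such a way that the relations between $A$ and $M$ are the same in both posets.

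*The third layer.* Fix $1\le d\le7$, and put $\gamma(T)=\beta(T)-\beta'(T)$ for $|T|=d$. The condition $T\subset M_U$ means that $\prod_{v\in U}c_T(v)=1$. So (5) gives
$$\sum_{|T|=d}\gamma(T)\,g(c_T)=0\tag{6}$$
for every polynomial $g$ of degree at most $126$ without constant term.

Choose $T_0$ maximizing $|\gamma|$, and take
$$g(x)=\prod_{m\in T_0}\left(\frac{\langle x,\xi_m\rangle}{|A|}\right)^{18}.$$
For $m\in T_0$, the number $\langle c_{T_0},\xi_m\rangle$ counts the nonzero entries of $c_{T_0}$. Hence $g(c_{T_0})\ge2^{-8\cdot126}$ by (d). If $T\ne T_0$, some $m\in T_0$ lies outside $T$, and (d) gives $|g(c_T)|\le(5n^{-0.4})^{18}$. Now (6) yields
$$2^{-8\cdot126}\,|\gamma(T_0)|\le n^7\cdot5^{18}n^{-7.2}\,|\gamma(T_0)|.$$
For large $n$ this forces $\gamma=0$.

Thus $\beta(T)=\beta'(T)$ for all $|T|\le7$, the case $T=\emptyset$ being $|B|=|B'|$. Lemma 8, applied to the $\eta_b$, identifies $B'$ with $B$ in such a way that the relations between $M$ and $B$ agree. By (a) and transitivity, every point of $A$ lies below every point of $B$ in both posets. Hence $P'\cong P$. ∎

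### 5.2. Finite topologies

Let $p_n$ be the number of partial orders on $[n]$. We use three classical results.

- **Kleitman and Rothschild [KR].** We have $\log_2p_n=n^2/4+3n/2+O(\log n)$. All but $o(p_n)$ of these orders admit a partition $[n]=A\sqcup M\sqcup B$, with $|A|$ and $|B|$ equal to $(1/4+o(1))n$, such that every covering relation goes from $A$ to $M$ or from $M$ to $B$.
- **Erné [Er].** The number of topologies on $[n]$ is $(1+o(1))p_n$.
- **Prömel [Pr].** The number $u_n$ of isomorphism classes of posets with $n$ points is $(1+o(1))p_n/n!$.

**Theorem 10.** *Let $k=10^5$. The proportion of topologies on $[n]$ which are determined by $\lambda_k$ tends to $1$ as $n\to\infty$. The same holds for the proportion of homeomorphism classes.*

*Proof.* Consider all pairs consisting of a partition as in Theorem 9 and a choice of relations between consecutive layers. Call a pair good if it satisfies the conclusion of that theorem. The proportion of bad pairs is $o(1)$, uniformly in the partition.

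A three-layer poset determines its layers, so distinct good pairs give distinct posets. There are therefore at most $p_n$ good pairs, and $o(p_n)$ bad ones. By [KR], all but $o(p_n)$ partial orders come from some pair. Hence all but $o(p_n)$ come from a good pair. The first assertion now follows from [Er].

These orders represent at least $(1-o(1))p_n/n!=(1-o(1))u_n$ isomorphism classes. It remains to count the classes of spaces which are not $T_0$. Such a space is given by a poset with $n-j$ points, where $j\ge1$, and one of at most $n^j$ choices for the sizes of its equivalence classes. By [KR] and [Pr],
$$\frac1{u_n}\sum_{j=1}^{n-1}n^ju_{n-j}\le\sum_{j\ge1}n^{2j+O(1)}2^{-jn/4}=o(1).$$
This proves the second assertion. ∎

The generating functions of strict and of weak $P$-partitions determine each other [MW, Proposition 3.7]. The coefficients of the weak one count chains of order ideals with prescribed cardinalities. We obtain:

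**Corollary 11.** *Almost every finite poset is determined, among all finite posets, by its $P$-partition generating function. Equivalently, it is determined by the flag $f$-vector of its lattice of order ideals.*

### 5.3. Graphs

The partition function of the general spin model with $q$ states, also called the homomorphism polynomial [Ma], is defined for a simple graph $G=(V,E)$ by
$$Z_q(G)=\sum_{f:V\to[q]}\ \prod_{v\in V}x_{f(v)}\prod_{uv\in E}y_{f(u)f(v)},$$
where the $x_i$ and the $y_{ij}=y_{ji}$ are indeterminates.

**Theorem 12.** *Let $q=969$. Outside a negligible event, a uniformly random graph on $[n]$ is determined by $Z_q$ among all simple graphs.*

*Proof.* Take $J=2$, so that $q=2L+1$, and define $\mu$ as in Section 4 with $A=M=V$.

Let $p\le L$. To a sequence $(v_1,\dots,v_p)$ of distinct vertices, associate the following map $f$. It sends $v_i$ to $i$. It sends any other vertex $m$ to $p+c(m)$, where $c(m)$ is the least $i$ with $v_i$ adjacent to $m$, or $p+1$ if there is none. Among all maps into $[2p+1]$, these are characterized by the following conditions on their monomials:

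- each of $x_1,\dots,x_p$ has exponent $1$;
- $y_{i,p+c}$ is absent for $i<c$;
- $y_{c,p+c}$ has the same exponent as $x_{p+c}$ for $c\le p$.

The monomial records the adjacencies among the $v_i$ and the sizes of the fibres of $c$. It therefore records the signature of the sequence. So $Z_q$ determines the number of sequences with any given signature and, for $p\ge2$, the number of these for which $v_1v_2$ is an edge. In particular, it determines the multisets of signatures of all types with $j+l\le L$.

By Proposition 5 we may assume that $\mu$ is $2$-addressable. If $Z_q(G')=Z_q(G)$, Proposition 3 gives a bijection $\varphi$ from the vertices of $G$ to those of $G'$. For a pair of vertices $U$, take an address $C$ whose counterpart starts at $\varphi(U)$. Exactly two sequences of length $22$ in $G$ have a signature ending with $\sigma(C)$, and they start with the two orderings of $U$. The same holds in $G'$ with $\varphi(U)$. Hence $U$ is an edge if and only if $\varphi(U)$ is an edge. ∎

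## 6. Outlook

Evaluating $\lambda_k$ at $k=10^5$ algebraically independent real numbers gives a single character of $\mathcal H$. In the language of [FFM], it is the quasi-posetization of one symmetrel mould of constant type. By Theorem 10, its value determines almost every finite space.

We have not tried to optimize the constant $10^5$, but four variables are not enough. In a typical poset of Theorem 9, at least three points lie between any $a\in A$ and any $b\in B$. A linear extension with values in $[4]$ must then send all of $A$ to $1$ or all of $B$ to $4$. So $\lambda_4$ depends only on the two bipartite graphs between consecutive layers, taken separately. Now exchange the upper neighbourhoods of two middle points which have different lower degrees and different upper degrees. This preserves $\lambda_4$ and changes the number of three-element chains. It would be interesting to know whether five variables suffice.

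The method needs a dense structure, and does not apply to the conjecture that $\lambda$ separates all posets whose Hasse diagram is a tree [HT, ADM]. It also needs the joint statistics of several nested sets, and so does not settle the conjectures of [BPR].
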